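\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hspace*{\fill} $\Box$ \medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Sharp fluctuation bounds for the centrally seeded rotor-router model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the rotor-router cluster in $\Z^d$, $d\geq2$, can be from the ball of the same volume. Levine and Peres proved that the radial error is $O(\log r)$ for all initial rotors, where $r$ is the radius, and asked whether it is $O(1)$.

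We show that the logarithm cannot be improved: for some initial rotors, the error is at least $c\log r$ at all large times. For independent uniform initial rotors, the error is almost surely at least $c\log\log r$ at all large times. Finally, we prove that the largest possible symmetric difference between the cluster and the ball has order $r^{d-1}\sqrt{\log r}$. The lower bounds rest on a local comparison with the abelian sandpile.
\end{abstract}

\section{Introduction}

In internal diffusion limited aggregation (IDLA), particles leave the origin of $\Z^d$ one at a time, and each walks at random until it finds a vacant site. The occupied set is asymptotically a ball \cite{lbg}. At radius $r$, its fluctuations are at most of order $\log r$ in the plane and $\sqrt{\log r}$ in higher dimensions \cite{ag,jls}.

Propp's rotor-router model (see \cite{kleber}) removes the randomness. Each site carries a rotor, which sends the departing particles to the $2d$ neighbors in a fixed cyclic order. Once this order is chosen, the cluster is determined by the initial positions of the rotors. Levine and Peres proved that the limiting shape is again a ball \cite{lp08}. They then bounded the inner error by $O(\log r)$ and the outer error by a power of $r$ \cite{lp09}, and later obtained $O(\log r)$ for both \cite{lp17}. These results hold for all initial rotors. Simulated clusters are much rounder than the bounds suggest \cite{kleber,fl}, and whether the fluctuations are $O(1)$ is one of the open questions highlighted in \cite{lp17}. To our knowledge, no initial configuration on $\Z^d$ was known to give unbounded fluctuations.

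We prove that the answer is negative, in every dimension $d\geq 2$ and for every cyclic order. The bound of Levine and Peres is sharp, both on the inside and on the outside (Theorem \ref{worst}). Bounded fluctuations fail not only for specially chosen rotors, but for almost every initial configuration (Theorem \ref{random}). We also determine the worst case when the error is measured by the volume of the symmetric difference, as in \cite{lp08,fr}. Here the bound $O(r^{d-1}\log r)$ that follows from \cite{lp17} is not sharp, and the true order is $r^{d-1}\sqrt{\log r}$ (Theorem \ref{volume}). Our lower bounds say nothing about the special case in which all rotors start in the same direction.

Fey-den Boer and Redig \cite{fr} compare the rotor-router model with the abelian sandpile by regarding a complete turn of a rotor as one sandpile toppling. They also show that the sandpile in which each site has room for exactly one more particle grows a cube, whereas the rotor-router model grows a ball. A similar contrast appears locally in our proof. If all rotors in some region have made a whole number of turns, then the model behaves there like that sandpile, and we show that this is incompatible with an oblique piece of spherical boundary nearby. Hence a positive fraction of the rotors there stop in the middle of a turn. Each of them produces a small drift, whose sign in a given direction can be fixed in advance through the initial rotor. We arrange these drifts so that every length scale pushes the boundary the same way.

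Some ingredients are borrowed. Testing a rotor-router process against harmonic functions is a standard method \cite{hp,lp09}, and kernels with a pole near the boundary were used for IDLA in \cite{jls}. The restrictions that integer values put on the Hessian of a toppling function are central in \cite{lps}. The orders $\log$ and $\sqrt{\log}$ also appear in the work of Cooper, Doerr, Spencer and Tardos \cite{cdst} on interval discrepancies of rotor walks on $\Z$. There the initial particles can be chosen as well as the rotors, and there is no free boundary.

Section \ref{defs} defines the models. In Section \ref{compare} we carry out the comparison with the sandpile, and in Section \ref{results} we state and prove the fluctuation theorems.

\section{Model definitions and results}
\label{defs}

Fix $d\geq2$. We write $|x|$ for the Euclidean norm, $\omega_d$ for the volume of the unit ball, and $\B(s)=\{x\in\Z^d:|x|<s\}$. The positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $d$.

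All models in this paper have the following form. Each site carries a \emph{stack}, which is an infinite sequence of unit vectors of $\Z^d$, called instructions. The stack is a concatenation of \emph{blocks}, and each block lists the $2d$ unit vectors in some order. We start with $n$ particles at the origin and none elsewhere. A site with at least two particles may \emph{topple}: in its $k$th toppling, it sends one particle along its $k$th instruction. After finitely many topplings, no site has two particles, and the outcome does not depend on the order of the topplings \cite{df}.

Let $T_n(x)$ be the number of topplings of $x$, and let $\V_n$ be the final set of occupied sites. Then $|\V_n|=n$, and $T_n=0$ outside $\V_n$. Throughout,
$$
r=(n/\omega_d)^{1/d},\qquad \B=\B(r).
$$

\begin{definition}
The outer error, the inner error and the fluctuation of the cluster are
$$
\delta_n^+=\max_{x\in\V_n}|x|-r,\qquad
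\delta_n^-=r-\min_{x\notin\V_n}|x|,\qquad
\delta_n=\delta_n^++\delta_n^-.
$$
\end{definition}

Comparing volumes gives $\delta_n^\pm\geq-\sqrt d/2$. We will often assume that $r$ is large and that $\delta$ is a number with
\begin{equation}
\sqrt d\leq\delta\leq\sqrt r,\qquad \B(r-\delta)\subseteq\V_n\subseteq\B(r+\delta).
\label{hyp}
\end{equation}
The choice $\delta=\delta_n+2\sqrt d$ satisfies (\ref{hyp}) whenever it is at most $\sqrt r$.

\subsection{The rotor-router model}

Fix an enumeration $e_0,\ldots,e_{2d-1}$ of the unit vectors, with indices read modulo $2d$. Given initial rotors $D_0:\Z^d\to\{0,\ldots,2d-1\}$, the $k$th instruction at $x$ is $e_{D_0(x)+k}$. The theorem of Levine and Peres \cite{lp17} states that, for all $D_0$ and all large $n$,
\begin{equation}
\B(r-C\log r)\subseteq\V_n\subseteq\B(r+C\log r).
\label{lp}
\end{equation}
Theorems \ref{worst} and \ref{volume} show that, up to constant factors,
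$$
\max_{D_0}\delta_n^+\asymp\max_{D_0}\delta_n^-\asymp\log r,
\qquad
\max_{D_0}|\V_n\bigtriangleup\B|\asymp r^{d-1}\sqrt{\log r}.
$$

\subsection{Two random models}

In the \emph{random rotor model}, the $D_0(x)$ are independent and uniform. For a single walker in this environment on $\Z^2$, see the recent work of Bou-Rabee and Peres \cite{bp}.

In the \emph{low-discrepancy random stack model} of Friedrich and Levine \cite{fl}, all blocks at all sites are independent uniform permutations. Their simulations of this model in the plane indicate that $\delta_n$ grows like $\log\log r$.

Theorem \ref{random} gives a lower bound of order $\log\log r$ for both models. We do not prove a matching upper bound.

\section{Comparing the models}
\label{compare}

This section applies to arbitrary stacks. Let $N(x,e)$ be the number of particles sent from $x$ along the unit vector $e$, and put
$$
v(x)=\frac{T_n(x)}{2d},\qquad \theta(x,e)=N(x,e)-v(x),\qquad \Theta(x)=\sum_e\theta(x-e,e).
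$$
Thus $v$ counts sandpile topplings, and $\theta$ measures the departure from the sandpile rule. We have $|\theta|\leq1$ and $\sum_e\theta(x,e)=0$. Call $x$ \emph{complete} if $v(x)$ is an integer. In that case $\theta(x,\cdot)=0$.

With $\Delta f(x)=\sum_e(f(x+e)-f(x))$, conservation of particles reads
\begin{equation}
\one_{\V_n}-n\one_{\{0\}}=\Delta v+\Theta.
\label{cons}
\end{equation}
Summing against any function $f$ gives
\begin{equation}
\sum_{x\in\V_n}f(x)-nf(0)=\sum_xv(x)\Delta f(x)+\sum_{x,e}\theta(x,e)\big(f(x+e)-f(x)\big).
\label{weak}
\end{equation}

We need three standard facts from \cite[Chapters 4 and 6]{ll}. A nonnegative discrete harmonic function on a ball of radius $2t$ has comparable values on the concentric ball of radius $t$ (the Harnack inequality). If a discrete harmonic function is bounded by $1$ on a ball of radius $t$, then its differences of order $k\leq3$ at the center are $O(t^{-k})$. Finally, there is a function $G$ with $\Delta G=-\one_{\{0\}}$ and
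\begin{equation}
G(x)=g(|x|)+O(|x|^{-d}),\qquad g'(s)=-\frac1{d\omega_ds^{d-1}}.
\label{green}
\end{equation}
It is a multiple of the Green function if $d\geq3$, and of the potential kernel if $d=2$.

On the ball of radius $|x|/2$ around $x$, the function $G$ varies by $O(|x|^{2-d})$. Its second and third differences at $x$ are therefore $O(|x|^{-d})$ and $O(|x|^{-d-1})$. Let $\nabla_{12}$ be the product of the forward differences in the first two coordinates. Then
\begin{equation}
\nabla_{12}G(x)=\frac{x_1x_2}{\omega_d|x|^{d+2}}+o(|x|^{-d}).
\label{mixed}
\end{equation}
To see this, average $\nabla_{12}G$ over an $m\times m$ square of sites at $x$ in these two coordinates, with $m=\lfloor|x|^{1/3}\rfloor$. This changes its value by $O(m|x|^{-d-1})$. The sum telescopes, so by (\ref{green}) the average is $\partial_1\partial_2\,g(|x|)+O(m|x|^{-d-1}+m^{-2}|x|^{-d})$.

As in \cite{lp09}, we compare $v$ with
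$$
\gamma(x)=n\big(G(x)-g(r)\big)+\frac{|x|^2-r^2}{2d},
\qquad\text{for which}\qquad
\Delta\gamma=1-n\one_{\{0\}}.
$$
The function $s\mapsto n(g(s)-g(r))+(s^2-r^2)/2d$ vanishes at $s=r$ together with its derivative. Its second derivative is $\frac1d+\frac{d-1}d(r/s)^d$. Hence
\begin{equation}
\begin{array}{ll}
\gamma(x)\geq\frac12(r-|x|)^2-C&\text{if }r/2\leq|x|\leq r,\\[2pt]
|\gamma(x)|\leq C&\text{if }r-2\leq|x|\leq r+2.
\end{array}
\label{gamma}
\end{equation}

\begin{lemma}
Assume (\ref{hyp}). Then $\sum_xv(x)\leq Cr^{d+2}$, and $v(x)\leq C(r+2\delta-|x|)^2$ for all $x\in\V_n$ with $|x|\geq0.9r$.
\label{odometer}
\end{lemma}

\noindent{\it Proof.}
The first bound is (\ref{weak}) with $f(x)=|x|^2$. For the second, let $t=r+2\delta-|x|$. There is a site $y$ with $|y|\geq r+\delta$ and $|y-x|\leq t$, and it has $v(y)=0$. The ball of radius $2t$ around $y$ avoids the origin, so $|\Delta v|\leq 2d+1$ there by (\ref{cons}). Let $w\geq0$ be the discrete harmonic function on this ball with boundary values $v$. Comparison with a quadratic gives $|v-w|\leq Ct^2$. By the Harnack inequality, $w(x)\leq Cw(y)\leq Ct^2$.
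\qed

Fix $\eta\in(0,0.1)$ with $(1-\eta)^{-d}\leq4/3$. Also fix $\varepsilon\in(0,1/8)$ so small that a uniform point $\xi$ of the unit sphere satisfies
\begin{equation}
\mathbb P\big(|\xi_1\xi_2|<\varepsilon\big)\leq2^{-d-2},\qquad
\mathbb P\big(\min_i\xi_i\geq\varepsilon\big)\geq2^{-d-1}.
\label{eps}
\end{equation}
The next proposition says that near an oblique part of the boundary, the model nowhere agrees with a sandpile on a large ball.

\begin{proposition}
There are constants $K$ and $M\geq\max\{2K,8\}$ with the following property. Assume (\ref{hyp}), with $r$ large. Then every point of
$$
\G=\big\{x\in\R^d:\ (1-\eta)r\leq|x|\leq r-M\delta,\ \ |x_1x_2|\geq\varepsilon|x|^2\big\}
$$
is within distance $K$ of a site that is not complete.
\label{incomplete}
\end{proposition}

\noindent{\it Proof.}
Suppose that this fails at some point of $\G$, and let $x$ be a nearest site. For large $K$, all sites within distance $K/2$ of $x$ are complete. In particular, $\nabla_{12}v(x)$ is an integer.

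The function $f=v-\gamma\one_\B$ has finite support. By (\ref{cons}), we have $\Delta f=\beta-\Theta$, where
$$
\beta=\one_{\V_n}-n\one_{\{0\}}-\Delta(\gamma\one_\B).
$$
By (\ref{hyp}) and (\ref{gamma}), $\beta$ is bounded and vanishes outside the shell $\{y:\big||y|-r\big|\leq\delta+1\}$. Since $f=-G*\Delta f$,
$$
\nabla_{12}f(x)=\sum_{y,e}\theta(y,e)\big(\nabla_{12}G(x-y-e)-\nabla_{12}G(x-y)\big)-\sum_y\beta(y)\nabla_{12}G(x-y).
$$
In the first sum only sites with $|y-x|>K/2$ contribute, each by $O(|y-x|^{-d-1})$. This sum is therefore $O(1/K)$. The shell is at distance at least $M\delta/2$ from $x$, and has at most $C\delta s^{d-1}$ sites within distance $s$ of $x$. Each of them contributes $O(|y-x|^{-d})$, so the second sum is $O(1/M)$.

We have $\nabla_{12}\gamma=n\nabla_{12}G$. By (\ref{mixed}), as $r\to\infty$,
$$
\nabla_{12}v(x)=\Big(\frac r{|x|}\Big)^d\,\frac{x_1x_2}{|x|^2}+O\Big(\frac1K+\frac1M\Big)+o(1).
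$$
The absolute value of the main term lies between $\varepsilon-o(1)$ and $\frac23+o(1)$. If $K$, $M$ and $r$ are large, then the right side is not an integer, which is a contradiction.
\qed

\section{Fluctuation results}
\label{results}

\subsection{Moving the boundary with the initial rotors}

Define the \emph{drift} at $x$ as
$$
J(x)=\sum_eN(x,e)\,e=\sum_e\theta(x,e)\,e.
$$
It is bounded, and vanishes at complete sites. Let $S_j=e_1+\cdots+e_j$, which is periodic in $j$ with period $2d$. For a rotor that starts in position $j$, we have $J(x)=S_{j+T_n(x)}-S_j$. We have no control over $T_n(x)$ modulo $2d$. As in the classical cycle lemma, we get around this by starting the rotor at a minimum of the partial sums.

\begin{lemma}
There are signs $\sigma_1,\ldots,\sigma_d$, depending only on the cyclic order, such that the function
$$
\kappa(a)=\max\big\{0,\ \min_i\sigma_ia_i\big\},\qquad a\in\R^d,
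$$
has the following property. If $j$ minimizes $a\cdot S_j$, then $a\cdot(S_k-S_j)\geq\kappa(a)$ for all $k\not\equiv j$ modulo $2d$.
\label{cycle}
\end{lemma}

\noindent{\it Proof.}
We first find a point that $S$ visits only once per period. Choose $l<m$ with $S_l=S_m$ and $m-l$ minimal, and put $j^*=l+1$. By minimality, $S_k\neq S_{j^*}$ for $j^*<k<m$. The steps $e_{l+1},\ldots,e_m$ sum to zero, so they include $-e_{l+1}$. Hence $S_k\cdot e_{l+1}=S_l\cdot e_{l+1}$ for $m\leq k\leq l+2d$, and $S_k\neq S_{j^*}$ for these $k$ as well.

Each coordinate of $S$ takes two values, which differ by $1$. Let $\sigma_i=1$ if the $i$th coordinate of $S_{j^*}$ is the smaller value, and $\sigma_i=-1$ otherwise. For $k\not\equiv j^*$, the number $a\cdot(S_k-S_{j^*})$ is a sum of $\sigma_ia_i$ over a nonempty set of indices. So if $\kappa(a)>0$, then $j^*$ is the only minimizer and the claim holds. If $\kappa(a)=0$, the claim just says that $j$ is a minimizer.
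\qed

Note that $\kappa$ is $1$-Lipschitz and positively homogeneous. Given a smooth function $p$, we call a site $x$ \emph{adapted to $p$} if the $T_n(x)$ instructions it uses are those of a rotor started at a minimizer $j$ of $\nabla p(x)\cdot S_j$. Sites that do not topple count as adapted. At an adapted site,
\begin{equation}
J(x)\cdot\nabla p(x)\geq\kappa(\nabla p(x))\,\one\{x\text{ is not complete}\}.
\label{gain}
\end{equation}

Our test functions are built from the Poisson kernel. For $\zeta=R\nu$ with $|\nu|=1$, and $y=x-\zeta$, let
\begin{equation}
P_\zeta(x)=\frac{R^2-|x|^2}{R\,|x-\zeta|^d}=-\frac{2\,\nu\cdot y}{|y|^d}-\frac{|y|^{2-d}}R.
\label{poisson}
\end{equation}
On $\{|x|<R\}$ this function is positive and harmonic in the continuous sense, and its derivatives of order $k\leq4$ are $O(|y|^{1-d-k})$. By the mean value property, its integral over the sphere $|x|=s$ is at most $d\omega_d$ for $s<R$. Applying the mean value property also to the disjoint balls of radius $\frac12$ around the sites, we get
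\begin{equation}
\sum_{x\in\Z^d:\ s\leq|x|<s+1}P_\zeta(x)\leq C\qquad\text{for }s\leq R-2.
\label{shell}
\end{equation}
Sums involving $J$ are always taken over sites of $\V_n$.

\begin{proposition}
Assume (\ref{hyp}), with $r$ large. Let $r+4\delta\leq R\leq2r$. Let $\mu$ be a signed measure on the sphere of radius $R$, with total variation $\|\mu\|$, and put $p=\int P_\zeta\,d\mu(\zeta)$.
\begin{enumerate}
\item We have
$$
\sum_{x\in\V_n\setminus\B}p(x)-\sum_{x\in\B\setminus\V_n}p(x)=\sum_xJ(x)\cdot\nabla p(x)+O(\|\mu\|).
$$
\item Let $W\subseteq\G$ be measurable. Let $U$ be a set of sites adapted to $p$, which contains all sites within distance $K$ of $W$. Then
$$
\sum_{x\in U}J(x)\cdot\nabla p(x)\geq c\int_W\kappa(\nabla p(x))\,dx-C\|\mu\|.
$$
\end{enumerate}
\label{steer}
\end{proposition}

\noindent{\it Proof.}
{\it Part 1.} By linearity we may take $p=P_\zeta$. All sites of $\B(r+\delta)$ are at distance at least $3\delta$ from $\zeta$. Thus errors of size $O(|x-\zeta|^{-d-1})$ per site have a bounded sum. We apply (\ref{weak}) with $f=p$, and treat its terms in turn.

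By Taylor's formula,
$$
\sum_e\theta(x,e)\big(p(x+e)-p(x)\big)=J(x)\cdot\nabla p(x)+O(|x-\zeta|^{-d-1}).
$$

Since $p$ is harmonic, its discrete Laplacian is bounded in terms of its fourth derivatives, so $\Delta p(x)=O(|x-\zeta|^{-d-3})$. For $|x|\geq0.9r$, Lemma \ref{odometer} gives $v(x)\leq C|x-\zeta|^2$. The remaining sites contribute $O(r^{d+2}r^{-d-3})$ in total. Hence $\sum v\Delta p=O(1)$.

Finally, $np(0)=\int_{|x|<r}p$. The integral of $p$ over the unit cube around $x\in\B$ is $p(x)+O(|x-\zeta|^{-d-1})$. The union of these cubes differs from the ball within a shell of width $\sqrt d$, over which $p$ has a bounded integral. Hence $np(0)=\sum_{x\in\B}p(x)+O(1)$.

{\it Part 2.} Let $x\in W$. By Proposition \ref{incomplete}, some site within distance $K$ of $x$ is not complete. Moreover, $|x-\zeta|\geq2K$ whenever $|\zeta|=R$. By (\ref{gain}) and the Lipschitz property of $\kappa$,
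$$
\kappa(\nabla p(x))\leq\sum_{y:\,|y-x|\leq K}J(y)\cdot\nabla p(y)+C\int|x-\zeta|^{-d-1}\,d|\mu|(\zeta).
$$
Now integrate over $x\in W$. The last term gives at most $C\|\mu\|$. Each term $J(y)\cdot\nabla p(y)$ with $y\in U$ is nonnegative, and receives a weight of at most $\omega_dK^d$.
\qed

\subsection{The largest radial fluctuations}

\begin{theorem}
Consider the rotor-router model on $\Z^d$, $d\geq2$, with any cyclic order.
\begin{enumerate}
\item There is an initial configuration $D_0$ such that $\delta_n\geq c\log r$ for all large $n$.
\item For all large $n$, both $\max_{D_0}\delta_n^+$ and $\max_{D_0}\delta_n^-$ lie between $c\log r$ and $C\log r$.
\end{enumerate}
\label{worst}
\end{theorem}

The proof uses that $P_\zeta$ has a bounded sum over each shell, while $|\nabla P_\zeta|$ has an integral of order one at every dyadic distance from $\zeta$. For part 1 we localize the argument. We construct a finite patch of rotors which forces a fluctuation when the boundary passes through it, whatever the stacks elsewhere may be.

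Let $\rho$ be large. We call $z\in\R^d$ \emph{admissible} if $|z|\geq\rho^2$ and $|z_1z_2|\geq|z|^2/4$. For such $z$ we put $\nu=z/|z|$ and $\zeta=z+\sqrt\rho\,\nu$.

\begin{lemma}
Let $z$ be admissible, and suppose that $\big|r-|z|\big|\leq1$ and $M\delta\leq\sqrt\rho$. Let $p=P_\zeta$ or $p=-P_\zeta$. Then there is a set $W\subseteq\G$, within distance $\rho/2$ of $z$, such that
$$
\int_W\kappa(\nabla p(x))\,dx\geq c\log\rho.
$$
\label{cone}
\end{lemma}

\noindent{\it Proof.}
Let $q(y)=\mp2\,\nu\cdot y/|y|^d$ be the leading term of $p$ in (\ref{poisson}). Take a unit vector $\tau\perp\nu$ and $0<\alpha<\pi/2$. At the point $\xi=-\nu\cos\alpha+\tau\sin\alpha$,
$$
\nabla q(\xi)=\pm2\big((d\cos^2\alpha-1)\,\nu-d\cos\alpha\sin\alpha\;\tau\big).
$$
As $\alpha$ and $\tau$ vary, this vector takes every direction except $\pm\nu$. So there is a unit vector $\xi$ with $\xi\cdot\nu<0$ and $\kappa(\nabla q(\xi))>0$. By continuity, and compactness of the set of $\nu$, there is a constant $c_1>0$ with the following property. For every $\nu$ there is a cap $\Sigma$ of radius $c_1$ in the unit sphere, on which $\xi\cdot\nu\leq-c_1$ and $\kappa(\nabla q(\xi))\geq c_1$. Define
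$$
W=\big\{\zeta+s\xi:\ \xi\in\Sigma,\ \ 6\sqrt\rho/c_1\leq s\leq\rho/4\big\}.
$$

Let $x=\zeta+s\xi\in W$. Since $s/|\zeta|\leq1/\rho$, for large $\rho$ we have
$$
|x|\leq|\zeta|-c_1s/2\leq r-\sqrt\rho\leq r-M\delta.
$$
Also $|x-z|\leq\rho/2$, which gives the other conditions for $x\in\G$. The second term in (\ref{poisson}) has gradient $O(s^{-d}/\rho)$, so $\kappa(\nabla p(x))\geq c_1s^{-d}/2$. Integration in polar coordinates gives the result.
\qed

\begin{proposition}
Let $\rho$ be a large integer, let $z$ be admissible, and let $U$ be the set of sites within distance $\rho$ of $z$. There are rotor positions $D^*(x)$, $x\in U$, depending only on $z$, $\rho$ and the cyclic order, with the following property. Suppose that at each $x\in U$, the first $\rho^3$ blocks of the stack are those of a rotor started at $D^*(x)$. Then, whatever the other instructions are,
$$
\delta_n\geq c\log\rho\qquad\text{for every $n$ with }\big|r-|z|\big|\leq1.
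$$
\label{patch}
\end{proposition}

\noindent{\it Proof.}
For $x\in U$ with $|x|<|\zeta|$, let $D^*(x)$ be a minimizer of $j\mapsto\nabla P_\zeta(x)\cdot S_j$. The other values are arbitrary.

Put $\delta=\delta_n+2\sqrt d$. If $M\delta>\sqrt\rho$ there is nothing to prove, so assume $M\delta\leq\sqrt\rho$. Then (\ref{hyp}) holds, and $|\zeta|\geq r+4\delta$. By Lemma \ref{odometer}, $v\leq C\rho^2<\rho^3$ on $U$. So the sites of $U$ use only prescribed instructions, and are adapted to $P_\zeta$. Proposition \ref{steer} part 2 and Lemma \ref{cone} give
\begin{equation}
\sum_{x\in U}J(x)\cdot\nabla P_\zeta(x)\geq c\log\rho-C.
\label{inside}
\end{equation}

To cancel the effect of the unknown drifts outside $U$, we subtract a second kernel, with pole $\zeta'=z+\rho\nu$. The cluster is at distance at least $\rho/2$ from $\zeta'$, so
\begin{equation}
\sum_{x\in U\cap\V_n}|\nabla P_{\zeta'}(x)|\leq C.
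\label{second}
\end{equation}
For $x\in\V_n$ we have $(x-z)\cdot\nu\leq\delta+1\leq\sqrt\rho/2$. It follows that $|x-z-s\nu|\geq|x-z|$ for all $s\geq\sqrt\rho$. By (\ref{poisson}), the derivative of $\nabla P_{z+s\nu}(x)$ with respect to $s\in[\sqrt\rho,\rho]$ is thus $O(|x-z|^{-d-1})$. Therefore
\begin{equation}
\sum_{x\in\V_n\setminus U}|\nabla P_\zeta(x)-\nabla P_{\zeta'}(x)|\leq C\rho\sum_{x\notin U}|x-z|^{-d-1}\leq C.
\label{outside}
\end{equation}
Combining (\ref{inside}), (\ref{second}) and (\ref{outside}), we find
$$
\sum_xJ(x)\cdot\nabla P_\zeta(x)-\sum_xJ(x)\cdot\nabla P_{\zeta'}(x)\geq c\log\rho-C.
$$
On the other hand, $\V_n\bigtriangleup\B$ lies in a shell of width $2\delta$. By Proposition \ref{steer} part 1 and (\ref{shell}), both sums on the left are $O(\delta)$. Hence $\delta\geq c\log\rho-C$.
\qed

\noindent{\it Proof of Theorem \ref{worst}.}
{\it Part 1.} For each large integer $k$, let $\rho_k=\lfloor k^{1/4}\rfloor$. We choose admissible points $z^{(k)}$ with $|z^{(k)}|=k$ in the plane of the first two coordinates, such that the closed balls of radius $\rho_k$ around them are disjoint. This can be done one point at a time. The admissible arcs of the circle of radius $k$ have length of order $k$. At most $2\rho_k$ earlier balls are relevant, and each excludes a length $O(\rho_k)$.

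On each ball, let $D_0$ be the configuration $D^*$ of Proposition \ref{patch}. Every large $r$ is within distance $1$ of some $k$, and then $\delta_n\geq c\log\rho_k\geq c\log r$.

{\it Part 2.} The upper bounds are (\ref{lp}), which also gives (\ref{hyp}) with $\delta=C\log r$ for all $D_0$. Take $\rho=\sqrt r$ and an admissible $z$ with $|z|=r$. Let $p=\pm P_\zeta$, and choose $D_0$ such that all sites are adapted to $p$. Proposition \ref{steer} and Lemma \ref{cone} give
$$
\sum_{x\in\V_n\setminus\B}p(x)-\sum_{x\in\B\setminus\V_n}p(x)\geq c\log r-C.
$$
By (\ref{shell}) and the positivity of $P_\zeta$, the left side is at most $C(\delta_n^++d)$ if $p=P_\zeta$, and at most $C(\delta_n^-+d)$ if $p=-P_\zeta$.
\qed

\begin{remark}
The fluctuations cannot be removed by moving the center of the ball. By (\ref{weak}) with linear $f$, the center of mass of $\V_n$ is $n^{-1}\sum_xJ(x)$, which is bounded. Suppose that $\V_n$ lies between two concentric lattice balls whose radii differ by $w\in[1,r/2]$. Their center is then within distance $Cw$ of the center of mass, and so $\delta_n\leq Cw$.
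\end{remark}

\subsection{Random rotors and random stacks}

\begin{theorem}
In the random rotor model and in the low-discrepancy random stack model on $\Z^d$, $d\geq2$, almost surely
$$
\delta_n\geq c\log\log r\qquad\text{for all large }n.
$$
\label{random}
\end{theorem}

\noindent{\it Proof.}
For the second model, fix any cyclic order for use in Proposition \ref{patch}. Given a large $n$, let $\rho=\lfloor(\log r)^{1/(d+4)}\rfloor$. There are at least $cr/\rho$ admissible points $z$ with $|z|=r$, at mutual distances greater than $2\rho$.

For each of them, the hypothesis of Proposition \ref{patch} prescribes at most $C\rho^d$ rotors in the first model, and at most $C\rho^{d+3}$ blocks in the second. In both cases it has probability at least $\exp(-C\rho^{d+3})\geq r^{-1/2}$. These events are independent, so with probability at least $1-\exp(-c\sqrt r/\rho)$ one of them occurs. In that case $\delta_n\geq c\log\rho$. The exceptional probabilities are summable in $n$, and the Borel--Cantelli lemma completes the proof.
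\qed

\subsection{The volume of the symmetric difference}

\begin{theorem}
For the rotor-router model on $\Z^d$, $d\geq2$, with any cyclic order, and for all large $n$,
$$
c\,r^{d-1}\sqrt{\log r}\ \leq\ \max_{D_0}|\V_n\bigtriangleup\B|\ \leq\ C\,r^{d-1}\sqrt{\log r}.
$$
\label{volume}
\end{theorem}

In words, the different length scales can all act together near a given boundary point, but on average over the sphere they add up like orthogonal terms.

\medskip\noindent{\it Proof of Theorem \ref{volume}, upper bound.}
Since $|\B|=n+O(r^{d-1})$, it suffices to bound $|\B\setminus\V_n|$. For $\sqrt{\log r}\leq t\leq r/4$, consider the set of vacant sites
$$
H=\{x\in\B\setminus\V_n:\ t\leq r-|x|<2t\}.
$$
We claim that
\begin{equation}
|H|\leq C\,t^{-1}r^{d-1}\log r.
\label{holes}
\end{equation}
By (\ref{lp}), no site of $\B(3r/4+1)$ is vacant. Moreover, $\B$ has only $O(r^{d-1}\sqrt{\log r})$ sites with $r-|x|<\sqrt{\log r}$. So the upper bound follows by summing (\ref{holes}) over $t=2^k\sqrt{\log r}$, $k\geq0$.

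To prove (\ref{holes}), let $\psi$ and $F$ vanish outside $\B$, and satisfy $\Delta\psi=\Theta$ and $\Delta F=-\one_H$ in $\B$. By (\ref{cons}), we have $\Delta(v+\psi-\gamma)=\one_{\V_n}-1\leq0$ in $\B$. By (\ref{gamma}), we have $v+\psi-\gamma\geq-C$ on the outer boundary of $\B$, and hence also in $\B$. On $H$ we have $v=0$, so there $\psi\geq\gamma-C\geq t^2/4$. Summation by parts gives
\begin{equation}
\frac{t^2}4|H|\leq-\sum_x\psi(x)\Delta F(x)=-\sum_xF(x)\Theta(x)\leq\sum_{x,e}|F(x+e)-F(x)|.
\label{dual}
\end{equation}
Only sites $x\in\B(r+1)$ contribute to the last sum.

The number $2dF(x)$ is the expected time that simple random walk from $x$ spends in $H$ before it leaves $\B$. From any site of $H$, the walk leaves $\B$ within $t^2$ steps with probability at least $c$, because a half-space at distance $2t$ is disjoint from $\B$. By the Markov property, $0\leq F\leq Ct^2$.

Now introduce the weight $m(x)=t+((r+1)^2-|x|^2)/2r$. On $\B(r+1)$ it is comparable to $t+r+1-|x|$. Thus $m\leq Ct$ on $H$, and $\sum_{x\in\B(r+1)}1/m(x)\leq Cr^{d-1}\log r$. Also $\Delta m\leq0$. Using $\sum_e(F(x+e)-F(x))^2=\Delta(F^2)(x)-2F(x)\Delta F(x)$, we obtain
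$$
\sum_{x,e}m(x)\big(F(x+e)-F(x)\big)^2=\sum_xF(x)^2\Delta m(x)+2\sum_{x\in H}m(x)F(x)\leq Ct^3|H|.
$$
By the Cauchy--Schwarz inequality in (\ref{dual}),
$$
t^2|H|\leq C\big(t^3|H|\big)^{1/2}\big(r^{d-1}\log r\big)^{1/2},
$$
which is (\ref{holes}).
\qed

For the lower bound we need a bounded harmonic function with a large gradient. We build one from a Riesz product with imaginary coefficients, a classical device (see \cite{zyg}).

\begin{lemma}
There is an integer $\Lambda\geq1/\eta$, depending only on $d$, with the following property. For every integer $L\geq1$ there is a real function $h$, continuous on the closed unit ball of $\R^d$ and harmonic inside, such that $|h|\leq3$ and
$$
\int_{\Lambda^{-2L-1}\leq1-|x|\leq\Lambda^{-1}}|\nabla h(x)|\,dx\geq c\sqrt L.
$$
\label{riesz}
\end{lemma}

\noindent{\it Proof.}
The constants in this proof do not depend on $\Lambda$. For $\xi$ on the unit sphere, let $\varphi$ be the argument of $\xi_1+i\xi_2$. Let $\chi$ be a smooth function of $\xi_1^2+\xi_2^2$ with values in $[0,1]$, equal to $0$ when $\xi_1^2+\xi_2^2\leq\frac14$, and to $1$ when $\xi_1^2+\xi_2^2\geq\frac12$. With $a=L^{-1/2}$ and $\lambda_j=\Lambda^{2j}$, define
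$$
Q_k(\varphi)=\prod_{j=1}^k(1+ia\cos\lambda_j\varphi),\qquad
b_j=\chi\,(Q_j-Q_{j-1})=ia\,\chi\,Q_{j-1}\cos\lambda_j\varphi.
$$
For $k\leq L$ we have $1\leq|Q_k|\leq(1+a^2)^{L/2}\leq2$. Hence $\|b_j\|_\infty\leq2a$ and $\|b_j\|_1\geq ca$. Let $h_j$ be the harmonic extension of $b_j$, and let $h=h_1+\cdots+h_L$. The boundary values of $h$ are $\chi\,(Q_L-1)$, so $|h|\leq3$.

The trigonometric polynomial $Q_{j-1}$ has degree at most $\lambda_j/2$. By Bernstein's inequality, its $l$th derivative is bounded by $2(\lambda_j/2)^l$. This has two consequences. First, $b_j$ has Lipschitz constant at most $Ca\lambda_j$, and so $|b_j(\xi)-b_j(\xi')|\leq Ca(\lambda_j|\xi-\xi'|)^{1/2}$. Integration against the Poisson kernel gives, for $0<t\leq\frac12$,
\begin{equation}
|h_j((1-t)\xi)-b_j(\xi)|\leq Ca(\lambda_jt)^{1/2}.
\label{low}
\end{equation}
Second, for $\lambda=\pm\lambda_j$, the function $Q_{j-1}e^{i\lambda\varphi}$ has the periodic antiderivative
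$$
e^{i\lambda\varphi}\sum_{l\geq0}(-1)^l(i\lambda)^{-l-1}Q_{j-1}^{(l)},
$$
which is $O(1/\lambda_j)$. So $b_j$ is the $\varphi$-derivative of a smooth function bounded by $Ca/\lambda_j$. Harmonic extension commutes with rotations, and the interior gradient estimate gives
\begin{equation}
|h_j((1-t)\xi)|\leq Ca(\lambda_jt)^{-1}.
\label{high}
\end{equation}

Let $t_k=\Lambda^{-2k-1}$ for $0\leq k\leq L$. Using (\ref{low}) for $j\leq k$ and (\ref{high}) for $j>k$, we get
$$
h((1-t_k)\xi)=\sum_{j\leq k}b_j(\xi)+O(a\Lambda^{-1/2}).
$$
For a large enough $\Lambda$, the function $\xi\mapsto h((1-t_k)\xi)-h((1-t_{k-1})\xi)$ therefore has $L^1$ norm at least $ca$. Thus $|\nabla h|$ has integral at least $ca$ over each of the $L$ shells $t_k\leq1-|x|\leq t_{k-1}$. Since $aL=\sqrt L$, either the real or the imaginary part of $h$ has the required property.
\qed

\noindent{\it Proof of Theorem \ref{volume}, lower bound.}
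By (\ref{lp}), we have (\ref{hyp}) with $\delta=C\log r$ for all $D_0$. Let $R=r+\sqrt r$, and let $L$ be the largest integer with $\Lambda^{-2L-1}\geq2/\sqrt r$, so that $L\geq c\log r$. Take $h$ from Lemma \ref{riesz}, and for a rotation $\Omega$ put $p(x)=h(\Omega^{-1}x/R)$. By Poisson's formula, $p=\int P_\zeta\,d\mu(\zeta)$ for a measure $\mu$ on the sphere of radius $R$ with $\|\mu\|\leq Cr^{d-1}$. By scaling,
$$
\int_{(1-\eta)r\leq|x|\leq r-\sqrt r}|\nabla p(x)|\,dx\geq c\,r^{d-1}\sqrt{\log r}.
$$

Choose $\Omega$ uniformly at random, and fix a point $y$ with $\nabla h(y)\neq0$. The direction of $x=R\,\Omega y$ is then uniformly distributed, and so is the direction of $\nabla p(x)$. By (\ref{eps}), with probability at least $2^{-d-2}$ we have both $|x_1x_2|\geq\varepsilon|x|^2$ and $\kappa(\nabla p(x))\geq\varepsilon|\nabla p(x)|$. Since $M\delta\leq\sqrt r$, Fubini's theorem gives a rotation for which
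$$
\int_\G\kappa(\nabla p(x))\,dx\geq c\,r^{d-1}\sqrt{\log r}.
$$
Fix this rotation, and choose $D_0$ such that all sites are adapted to $p$. By both parts of Proposition \ref{steer},
$$
3\,|\V_n\bigtriangleup\B|\geq\sum_{x\in\V_n\setminus\B}p(x)-\sum_{x\in\B\setminus\V_n}p(x)\geq c\,r^{d-1}\sqrt{\log r}-Cr^{d-1}.
$$
For large $n$, this is the required bound.
\qed

\end{document}
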